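\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\vskip 4mm}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\can}{{\rm can}}
\newcommand{\co}{{\rm co}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ft}{{\mathfrak t}}

\begin{document}
\title{Topologically strict Morita contexts and stably cleft entwining structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the characterization of cleft entwining structures due to Caenepeel,
Vercruysse and Wang \cite{CVW} to structures that have no normal basis, over
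coalgebras that need not have a grouplike element. Cleftness is replaced by
cleftness after tensoring with the Leavitt algebra $\LL=L(1,2)$. For a projective
Hopf algebra with bijective antipode, no normal basis condition remains: the
Strong Structure Theorem holds for $A$ if and only if $\LL\ot A$ is cleft. The
algebra $\LL$ is universal for this property.
\end{abstract}

\section{Introduction}
By a theorem of Doi and Takeuchi \cite{DT}, a comodule algebra is cleft precisely
when it is a Galois extension of its coinvariants and has a normal basis.
Brzezi\'nski \cite{Br} proved a version for coalgebra Galois extensions.
Caenepeel, Vercruysse and Wang \cite[Theorem 4.5]{CVW} considered an entwining
structure $(A,C,\psi)$ over a commutative ring, with a grouplike element $x\in C$
and coinvariants $B$. They showed that cleftness amounts to the normal basis
property $A\cong B\ot C$, combined with any one of three conditions: the Strong
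Structure Theorem, the Galois property, or bijectivity of the dual canonical map.

Abuhlail \cite{Ab} allowed coactions on $A$ that do not come from a grouplike
element of $C$, and obtained the Strong Structure Theorem for cleft extensions
when $C$ is faithfully flat. B\"ohm and Vercruysse \cite{BV} extended the theory
to bicomodules for pure coring extensions. They describe cleftness by a pair of
mutually inverse elements in a Morita context. They derive the Weak Structure
Theorem from strictness of this context, and the Strong Structure Theorem under a
further hypothesis. Many faithfully flat Galois extensions lie outside these
results: they have no normal basis, and their context is not even strict
(Example~\ref{ex:notstrict}).

We show that cleftness describes such extensions as well, once $A$ is tensored
with one fixed algebra, the Leavitt algebra $\LL$. Our main result,
Theorem~\ref{th:main}, contains \cite[Theorem 4.5]{CVW} and goes beyond it in two
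ways. First, the isomorphism $A\cong B\ot C$ is replaced by the condition that
each side is a summand of a direct sum, of any cardinality, of copies of the
other. Secondly, the Strong Structure Theorem is obtained with no grouplike
element in $C$, and with no hypothesis in its place. The ground ring and the
coalgebra are arbitrary, and $\psi$ need not be bijective.

The main step is taken in Section~\ref{se:context}. We allow infinite sums in the
definition of strictness, and prove that they can always be replaced by countable
sums in which both factors tend to zero. This is an algebraic counterpart of
Milnor's reduction of a partition of unity to a countable one (see \cite{Hu}). In
Section~\ref{se:main}, a cleaving map is assembled from these sums by
Pe\l czy\'nski's decomposition method \cite{Pe}. The idea of turning a Morita
equivalence into an isomorphism by stabilization comes from operator algebras
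\cite{BGR}. For graded rings, the related question of equivalence to a crossed
product was studied by Haefner \cite{Ha}.

In Section~\ref{se:hopf} we remove the normal basis condition altogether for
projective Hopf algebras. In particular, if the antipode is bijective, then every
faithfully flat Galois extension becomes a crossed product after tensoring with
$\LL$. Section~\ref{se:principal} determines the principal extensions that become
cleft in this way; an example shows that, for general coalgebras, the Strong
Structure Theorem alone is not enough. In Section~\ref{se:optimal} we show that
$\LL$ is the optimal stabilizing algebra, and that crossed products cannot be
replaced by smash products.

\section{Preliminaries}
\subsubsection*{Entwining structures}
We work over a commutative ring $k$. Let $(A,C,\psi)$ be an entwining structure
as in \cite[Sec.~2]{CVW}, with $\psi(c\ot a)=a_\psi\ot c^\psi$. The $A$-coring
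$\Cc=A\ot C$ has bimodule structure $a'(b\ot c)a=a'ba_\psi\ot c^\psi$, and its right
comodules are the entwined modules. We write their coactions as
$$\rho(m)=m_{[0]}\ot m_{[1]}\in M\ot C=M\ot_A\Cc .$$
We fix a grouplike element $g$ of $\Cc$, so that $A$ is an entwined module with
$\rho(a)=ga$. Every coaction making $A$ an entwined module has this form. The
setting of \cite[Theorem 4.5]{CVW} is the case $g=1\ot x$. We attribute properties
of $(A,C,\psi,g)$ simply to $A$. Put
$$M^\co=\{m\in M~|~\rho(m)=m\ot_Ag\},\qquad B=A^\co .$$
The functor $\bullet\ot_BA$ is left adjoint to $(\bullet)^\co$, with unit and
counit
$$\eta_N:\ N\to(N\ot_BA)^\co,\quad n\mapsto n\ot1,\qquad
\zeta_M:\ M^\co\ot_BA\to M,\quad m\ot a\mapsto ma .$$
The {\sl Strong Structure Theorem} holds if all $\eta_N$ and $\zeta_M$ are
bijective. For $f\in\Hom(C,A)$, write $m\cdot f=m_{[0]}f(m_{[1]})$. The canonical
map and its dual are
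$$\can:\ A\ot_BA\to A\ot C,\qquad\can(a\ot a')=a\rho(a'),$$
$${}^*\can:\ \Hom(C,A)\to{}_B\End(A),\qquad{}^*\can(f)(a)=a\cdot f .$$
We call $A$ {\sl Galois} if $\can$ is bijective. By \cite[Prop.~2.1]{CVW}, which
holds for any coring with a grouplike element, the Strong Structure Theorem
implies that $A$ is Galois, and this implies that ${}^*\can$ is bijective. If
$\can(\sum_ra_r\ot a'_r)=1\ot c$, then $f(c)=\sum_ra_r(a'_r\cdot f)$. So in the
Galois case ${}^*\can$ is a homeomorphism, where $A$ is discrete and both spaces of
maps carry the topology of pointwise convergence.

\subsubsection*{Normal bases}
Let ${}_B{\cal M}^C$ be the category of left $B$-modules with a $B$-linear right
$C$-coaction. The {\sl normal basis property} means that $A\cong B\ot C$ in
${}_B{\cal M}^C$. Write $X\prec Y$ if $X$ is isomorphic to a direct summand of
$Y^{(I)}$, for some set $I$. We say that $A$ has the {\sl stable normal basis
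property} if
$$A\prec B\ot C\quad{\rm and}\quad B\ot C\prec A\quad{\rm in}~{}_B{\cal M}^C .$$

\subsubsection*{Cleftness and the Leavitt algebra}
We call $A$ {\sl cleft} if there is a convolution invertible right $C$-colinear
map $C\to A$, called a cleaving map. For $g=1\ot x$, this agrees with
\cite[Prop.~4.3]{CVW}.

The Leavitt algebra $\LL$ of \cite{Le} is the $k$-algebra with generators
$s_1,s_2,t_1,t_2$ and relations
\begin{equation}\label{eq:leavitt}
t_is_j=\delta_{ij},\qquad s_1t_1+s_2t_2=1 .
\end{equation}
It is a free $k$-module: by the diamond lemma, the words with no subword $t_is_j$
or $s_2t_2$ form a basis. For any $k$-algebra $\Gamma$, the algebra $\Gamma\ot A$
is entwined with $C$ by $c\ot w\ot a\mapsto w\ot a_\psi\ot c^\psi$, and we use the
grouplike element $1\ot g$. Thus $C$ coacts on the factor $A$ only. We call $A$
{\sl stably cleft} if $\LL\ot A$ is cleft.

\section{A Morita context in the convolution algebra}\label{se:context}
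Let $E=\Hom(C,A)$. We denote the convolution product by juxtaposition, and its
unit by $1$. A family $(f_i)$ in $E$ is {\sl summable} if, for each $c\in C$, only
finitely many $f_i(c)$ are nonzero. Its sum is then defined pointwise. Summable
families can be regrouped and multiplied term by term. For $c\in C$, put
$$N_c=\{f\in E~|~(hfh')(c)=0~{\rm for~all}~h,h'\in E\}.$$
This is a two-sided ideal, closed under sums of summable families. Its elements
vanish at $c$, and it contains every map that vanishes on the finitely many middle
factors in a fixed expression of $c_{(1)}\ot c_{(2)}\ot c_{(3)}$. Hence a family is
summable if and only if each $N_c$ contains all but finitely many of its members.
In particular, if $(f_i)$ is summable, then so is $(h_if_ih'_i)$, for arbitrary
$h_i,h'_i\in E$.

Convolution makes $\Hom(C,\Cc)$ an $E$-bimodule. Consider its elements
$\gamma(c)=\varepsilon_C(c)g$ and $\iota(c)=1\ot c$, and put
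$$\begin{array}{ll}
T=\{f\in E~|~\gamma f=f\gamma\},\qquad&P=\{\lambda\in E~|~\gamma\lambda=\lambda\iota\},\\
U=\{u\in E~|~\iota u=u\iota\},&Q=\{q\in E~|~\iota q=q\gamma\}.
\end{array}$$
Then $T=\Hom(C,B)$, and $P$ is the set of right $C$-colinear maps. All four sets
are closed under sums of summable families, $T$ and $U$ are subalgebras, and
$$TPU\subset P,\qquad UQT\subset Q,\qquad PQ\subset T,\qquad QP\subset U .$$
This is essentially the Morita context of \cite{BV}, in the case of an entwining
structure. If $\lambda\in P$ is invertible in $E$, then $\lambda^{-1}\in Q$.

For an entwined module $M$, and $m\in M$, $f,f'\in E$, $\lambda\in P$, we have
\begin{equation}\label{eq:act}
m\cdot(ff')=(m_{[0]}\cdot f)f'(m_{[1]}),\qquad\lambda(c)\cdot f=(\lambda f)(c),
\end{equation}
\begin{equation}\label{eq:coinv}
\rho(m\cdot f)-(m\cdot f)\ot_Ag=m_{[0]}\ot_A(\iota f-f\gamma)(m_{[1]}).
\end{equation}
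By (\ref{eq:coinv}), $M\cdot Q\subset M^\co$. Conversely,
\begin{equation}\label{eq:Q}
\mbox{if $\can$ is surjective and $A\cdot f\subset B$, then $f\in Q$.}
\end{equation}
Indeed, the left $A$-linear map $a\ot c\mapsto a(\iota f-f\gamma)(c)$ then vanishes
on $\rho(A)$, which generates $\Cc$ as a left $A$-module.

Let $(X,Y)$ be $(Q,P)$ or $(P,Q)$. A {\sl partition of type $(X,Y)$} is a family
$(x_i,y_i)_{i\in I}$ in $X\times Y$ such that $(x_iy_i)$ is summable with sum $1$.
It is {\sl tight} if $I={\mathbb N}$ and both $(x_i)$ and $(y_i)$ are summable. The
context is {\sl topologically strict} if there are partitions of both types.
Strictness in the usual sense is the case of finite index sets.

\begin{proposition}\label{pr:tight}
If there is a partition of type $(X,Y)$, then there is a tight one.
\end{proposition}

\begin{proof}
Let $R=U$ if $X=Q$, and $R=T$ if $X=P$. Then $RX\subset X$ and $YR\subset Y$, and
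the finite sums of products $xy$, with $x\in X$ and $y\in Y$, form an ideal $\fa$
of $R$. Take a partition $(x_i,y_i)_{i\in I}$ and put $p_i=x_iy_i$. For each $c$,
the set $I(c)=\{i~|~p_i\notin N_c\}$ is finite. For finite $F\subset I$, consider
the ideal
$$K_F=\bigcap_{c:\ F\not\subset I(c)}N_c$$
of $E$. We have $K_\emptyset=E$, $p_i\in K_{\{i\}}$ and
$K_F\cap K_{F'}=K_{F\cup F'}$. Any family $(w_F)$ with $w_F\in K_F$ is summable,
since $I(c)$ has finitely many subsets. Put
$$R_n=\Bigl\{\sum_{|F|=n}w_F~\Big|~w_F\in R\cap K_F\Bigr\}.$$
Then $R_0=R$, and $R_n\subset N_c$ for $n>|I(c)|$. If each member of a summable
family lies in some $R\cap K_G$ with $|G|\geq n$, then the sum lies in $R_n$: choose
an $n$-element subset of each $G$, and regroup accordingly.

We claim that
\begin{equation}\label{eq:square}
uv\in\fa+R_{n+1}\qquad{\rm for~all}~u,v\in R_n .
\end{equation}
Write $u=\sum u_F$ and $v=\sum v_F$, with $|F|=n$ and $u_F,v_F\in R\cap K_F$. List
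the elements of each $F$ as $F(1),\ldots,F(n)$, and define
$$\xi_r=\sum_Fu_Fx_{F(r)}\in X,\qquad\omega_r=\sum_Fy_{F(r)}v_F\in Y
\qquad(1\leq r\leq n).$$
Now compare
$$uv=\sum_{F,F',i}u_Fp_iv_{F'}\qquad{\rm and}\qquad
\sum_{r=1}^n\xi_r\omega_r=\sum_{F,F',r}u_Fx_{F(r)}y_{F'(r)}v_{F'} .$$
The terms of the first sum with $F=F'$ and $i\in F$ are exactly the terms of the
second sum with $F=F'$. Every other term lies in $R\cap K_G$, where
$G=F\cup F'\cup\{i\}$, respectively $G=F\cup F'$, has more than $n$ elements. So
$uv-\sum_r\xi_r\omega_r\in R_{n+1}$, which proves (\ref{eq:square}).

Starting from $e_0=1$, use (\ref{eq:square}) to choose $e_{n+1}\in R_{n+1}$ with
$e_{n+1}\equiv e_n^2$ modulo $\fa$. Then $e_n\equiv1$ for all $n$, so there are
finite sums
$$1-e_{n+1}^2=\sum_rx_{n,r}y_{n,r},\qquad x_{n,r}\in X,\quad y_{n,r}\in Y .$$
Put $z_n=e_1\cdots e_n$ and $z'_n=e_n\cdots e_1$, with $z_0=z'_0=1$. Both lie in
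$N_c$ for $n>|I(c)|$. Hence the countable families $(z_nx_{n,r})$ in $X$ and
$(y_{n,r}z'_n)$ in $Y$ are summable, and
$$\sum_{n,r}z_nx_{n,r}y_{n,r}z'_n=\sum_{n\geq0}(z_nz'_n-z_{n+1}z'_{n+1})=1 .$$
It remains to index them by ${\mathbb N}$, adding zeros if necessary.
\end{proof}

The next two results relate partitions to normal bases.

\begin{lemma}\label{le:summand}
1) If ${}^*\can$ is a homeomorphism and $A\prec B\ot C$, then there is a partition
of type $(Q,P)$.\\
2) If, in addition, $B\ot C\prec A$, then the context is topologically strict.\\
3) If ${}^*\can$ is bijective and $A$ has the normal basis property, then $A$ is
cleft.
\end{lemma}

\begin{proof}
In ${}_B{\cal M}^C$, a morphism $B\ot C\to A$ has the form
$b\ot c\mapsto b\lambda(c)$, with $\lambda\in P$. A morphism $A\to B\ot C$ has the
form $a\mapsto j(a_{[0]})\ot a_{[1]}$, where the left $B$-linear map $j:\ A\to B$
is its composite with $I_B\ot\varepsilon_C$.

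1) Take morphisms $A\to(B\ot C)^{(I)}\to A$ whose composite is the identity, and
let $j_i$ and $\lambda_i$ describe their components. Define $q_i\in E$ by
$a\cdot q_i=j_i(a)$. For each $a$, only finitely many $j_i(a)$ are nonzero. Since
$({}^*\can)^{-1}$ is continuous, $(q_i)$ is summable. By (\ref{eq:act}),
$$a\cdot\sum_iq_i\lambda_i=\sum_ij_i(a_{[0]})\lambda_i(a_{[1]})=a ,$$
so $\sum_iq_i\lambda_i=1$. Consequently
$$\can\Bigl(\sum_iq_i(c_{(1)})\ot\lambda_i(c_{(2)})\Bigr)
=\sum_i(q_i\lambda_i)(c_{(1)})\ot c_{(2)}=1\ot c .$$
Thus $\can$ is surjective, and $q_i\in Q$ by (\ref{eq:Q}).

2) Take morphisms $B\ot C\to A^{(I')}\to B\ot C$ whose composite is the identity,
with components described by $\lambda'_i$ and $j'_i$. The family $(\lambda'_i)$ is
summable. By (\ref{eq:Q}), there are $q'_i\in Q$ with $a\cdot q'_i=j'_i(a)$.
Evaluating the composite at $1\ot c$ and applying $I_B\ot\varepsilon_C$, we find
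$\sum_i\lambda'_i(c)\cdot q'_i=\varepsilon_C(c)1$. By (\ref{eq:act}), this says
that $\sum_i\lambda'_iq'_i=1$.

3) Apply the arguments of 1) and 2) to an isomorphism $B\ot C\to A$ and its
inverse. The families have one member, so continuity is not needed, and we obtain
$q\lambda=1=\lambda q$.
\end{proof}

\begin{proposition}\label{pr:structure}
If the context is topologically strict, then $A$ has the stable normal basis
property, and the Strong Structure Theorem holds. If $A$ is cleft, then the
context is topologically strict and $A$ has the normal basis property.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:tight}, there are tight partitions $(q_n,\lambda_n)$ and
$(\lambda'_n,q'_n)$ of the two types. By (\ref{eq:act}), the morphism
$$A\to(B\ot C)^{({\mathbb N})},\qquad a\mapsto(a_{[0]}\cdot q_n\ot a_{[1]})_n$$
has the left inverse $(b_n\ot c_n)_n\mapsto\sum_nb_n\lambda_n(c_n)$, and the
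morphism
$$B\ot C\to A^{({\mathbb N})},\qquad b\ot c\mapsto(b\lambda'_n(c))_n$$
has the left inverse $(a_n)_n\mapsto\sum_na_{n[0]}\cdot q'_n\ot a_{n[1]}$. This is
the stable normal basis property. A cleaving map $\lambda$ gives the one-term
partitions $(\lambda^{-1},\lambda)$ and $(\lambda,\lambda^{-1})$, and then the same
formulas show that $A\cong B\ot C$.

For an entwined module $M$, define, following the pattern of \cite{CVW},
$$\theta_M:\ M\to M^\co\ot_BA,\qquad
\theta_M(m)=\sum_nm_{[0]}\cdot q_n\ot_B\lambda_n(m_{[1]}).$$
The sum is finite, and $\zeta_M(\theta_M(m))=m$ by (\ref{eq:act}). If $m\in M^\co$,
then $\rho(ma)=ma_{[0]}\ot a_{[1]}$. Since $A\cdot q_n\subset B$, it follows that
$$\theta_M(ma)=\sum_nm\ot_B(a_{[0]}\cdot q_n)\lambda_n(a_{[1]})=m\ot_Ba .$$
So $\zeta_M$ is bijective.

Next we show that $A$ is a generator as a left $B$-module. Let $\ft$ be its trace
ideal, the sum of the images of all left $B$-linear maps $A\to B$. We have
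$$\varepsilon_C(c)1=\sum_n\lambda'_n(c)\cdot q'_n\in\ft$$
for all $c$. Write $g=\sum_{r=1}^da_r\ot c_r$ and put $\kappa_r=\varepsilon_C(c_r)1$.
The $\kappa_r$ lie in $\ft$, are central in $A$, and satisfy $\sum_r\kappa_ra_r=1$.
Hence $A=\sum_r\kappa_rA$, and therefore $\ft=\sum_r\kappa_r\ft$.

We now adapt the inductive proof of Nakayama's lemma. Consider the two-sided
ideals $\ft_r=\sum_{i>r}\kappa_i\ft$. We construct $b_r\in1+\ft$ with
$b_r\ft\subset\ft_r$, starting from $b_0=1$. Given $b=b_{r-1}$, we have
$b\kappa_r\in\kappa_r\ft+\ft_r$. So there is $b'\in\ft$ with
$(b-b')\kappa_r\in\ft_r$. Then
$$(b-b')b\ft\subset(b-b')(\kappa_r\ft+\ft_r)\subset\ft_r ,$$
and we take $b_r=(b-b')b$. At the last step $b_d\ft=0$, so
$b_d=\sum_rb_d\kappa_ra_r=0$. Thus $1\in\ft$.

Finally, $\zeta_{N\ot_BA}\circ(\eta_N\ot_BI_A)$ is the identity, so
$\eta_N\ot_BI_A$ is bijective. As $B$ is a summand of a finite power of the left
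$B$-module $A$, the map $\eta_N=\eta_N\ot_BI_B$ is bijective too.
\end{proof}

\section{Stably cleft entwining structures}\label{se:main}
For a $k$-algebra $\Gamma$, let $E_\Gamma,T_\Gamma,U_\Gamma,P_\Gamma,Q_\Gamma$ be
the objects of Section~\ref{se:context} for $\Gamma\ot A$. Given $w\in\Gamma$ and
$f\in E$, let $w\ot f\in E_\Gamma$ be the map $c\mapsto w\ot f(c)$. Then
$(w\ot f)(w'\ot f')=ww'\ot ff'$. If $f$ lies in $T$, $U$, $P$ or $Q$, then $w\ot f$
lies in the corresponding set for $\Gamma\ot A$.

\begin{proposition}\label{pr:cleave}
If the context of $A$ is topologically strict, then $A$ is stably cleft.
\end{proposition}

\begin{proof}
Take tight partitions $(q_n,\lambda_n)$ and $(\lambda'_n,q'_n)$. The elements
$\sigma_n=s_2^ns_1$ and $\tau_n=t_1t_2^n$ of $\LL$ satisfy
$\tau_m\sigma_n=\delta_{mn}$. Tightness allows us to form
$$q=\sum_n\tau_n\ot q_n,\quad\lambda=\sum_n\sigma_n\ot\lambda_n,\quad
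\lambda'=\sum_n\tau_n\ot\lambda'_n,\quad q'=\sum_n\sigma_n\ot q'_n .$$
Then $q,q'\in Q_\LL$, $\lambda,\lambda'\in P_\LL$, and $q\lambda=1=\lambda'q'$.

Identify $s_i$ and $t_i$ with the elements $s_i\ot1$ and $t_i\ot1$ of
$T_\LL\cap U_\LL$. Given $x,y\in E_\LL$ with $xy=1$, put
$$\mu_1=ys_1,\quad\mu_2=ys_2x+1-yx,\quad\nu_1=t_1x,\quad\nu_2=yt_2x+1-yx .$$
Since $x(1-yx)=0=(1-yx)y$, the relations (\ref{eq:leavitt}) give
\begin{equation}\label{eq:munu}
\nu_i\mu_j=\delta_{ij},\qquad\mu_1\nu_1+\mu_2\nu_2=1 .
\end{equation}
Let $\mu_i,\nu_i$ be these elements for $(x,y)=(q,\lambda)$, and $\mu'_i,\nu'_i$
those for $(x,y)=(\lambda',q')$. Then $\mu_1,\nu'_1\in P_\LL$, $\mu_2\in T_\LL$ and
$\nu'_2\in U_\LL$. Hence
$$\Lambda=\mu_1\nu'_2+\mu_2\nu'_1$$
lies in $P_\LL$. By (\ref{eq:munu}), $\mu'_2\nu_1+\mu'_1\nu_2$ is a two-sided inverse
of $\Lambda$.
\end{proof}

Putting the pieces together, we obtain the main theorem.

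\begin{theorem}\label{th:main}
Let $(A,C,\psi)$ be an entwining structure over a nonzero commutative ring $k$,
and let $g$ be any grouplike element of $A\ot C$. The following conditions are
equivalent:\\
1) $\LL\ot A$ is cleft;\\
2) $\Gamma\ot A$ is cleft for some nonzero $k$-algebra $\Gamma$ that is free as a
$k$-module;\\
3) the Morita context of $A$ is topologically strict;\\
4) the Strong Structure Theorem and the stable normal basis property hold;\\
5) $A$ is Galois and has the stable normal basis property;\\
6) ${}^*\can$ is a homeomorphism, and $A$ has the stable normal basis property.\\
Moreover, $A$ itself is cleft if and only if it satisfies these conditions and has
the normal basis property. If the normal basis property holds, then bijectivity
of ${}^*\can$ suffices in 6).
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow2)}$ holds because $\LL$ is free and nonzero.\\
$\ul{2)\Rightarrow3)}$. Let $(w_i)$ be a basis of $\Gamma$. The coordinates of
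$1_\Gamma$ generate an ideal $J$ of $k$ with $J\Gamma=\Gamma$. So $J=k$, and there
is a linear form $\phi$ on $\Gamma$ with $\phi(1)=1$. Write a cleaving map and its
inverse as $\sum_iw_i\ot\lambda_i$ and $\sum_iw_i\ot q_i$. The families
$(\lambda_i)$ and $(q_i)$ are summable. Comparing coefficients in the equations
defining $P_\Gamma$ and $Q_\Gamma$ gives $\lambda_i\in P$ and $q_i\in Q$. Applying
$\phi\ot I_A$ to the two products, we get
$$\sum_{i,j}\phi(w_iw_j)q_i\lambda_j=1=\sum_{i,j}\phi(w_iw_j)\lambda_iq_j .$$
These are partitions of the two types.\\
$\ul{3)\Rightarrow1)}$ is Proposition~\ref{pr:cleave}.\\
$\ul{3)\Rightarrow4)}$ is Proposition~\ref{pr:structure}.\\
$\ul{4)\Rightarrow5)\Rightarrow6)}$ was noted in the Preliminaries.\\
$\ul{6)\Rightarrow3)}$ is part 2) of Lemma~\ref{le:summand}.\\
The last two statements follow from the second half of
Proposition~\ref{pr:structure} and part 3) of Lemma~\ref{le:summand}.
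\end{proof}

For $g=1\ot x$, the last two statements give \cite[Theorem 4.5]{CVW}. Thus that
theorem, including its Strong Structure Theorem, holds unchanged for every $g$.

\section{Hopf Galois extensions}\label{se:hopf}
If $C$ is flat, the Strong Structure Theorem is equivalent to $A$ being Galois and
faithfully flat as a left $B$-module (see \cite[Sec.~1]{SS}). We shall need
projectivity. For Hopf algebras with bijective antipode over a field, this is
proved in \cite{SS}. In general it follows from the descent argument of Raynaud
and Gruson \cite{RG}, which we spell out because our rings are not commutative.

A left $B$-module $X$ is {\sl Mittag-Leffler} if
$(\prod N_i)\ot_BX\to\prod(N_i\ot_BX)$ is injective for every family of right
modules $N_i$. We use three facts, valid over any ring (\cite[Part II, \S2]{RG};
see also \cite{HT}). Projective modules are Mittag-Leffler. Every finite subset of
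a Mittag-Leffler module lies in a countably generated pure submodule. A countably
generated flat Mittag-Leffler module is projective.

\begin{lemma}\label{le:projective}
If $C$ is projective over $k$ and the Strong Structure Theorem holds, then $A$ is
a projective generator as a left $B$-module.
\end{lemma}

\begin{proof}
The left $B$-module $A$ is flat, all maps $N\to N\ot_BA$ are injective, and
$A\ot_BA\cong A\ot C$ is a projective left $A$-module. We show that every flat left
$B$-module $X$ for which $A\ot_BX$ is projective is itself projective. Both maps in
$$\Bigl(\prod N_i\Bigr)\ot_BX\to\Bigl(\prod(N_i\ot_BA)\Bigr)\ot_A(A\ot_BX)
\to\prod(N_i\ot_BA\ot_BX)$$
are injective, and the composite factors through $\prod(N_i\ot_BX)$. So $X$ is
Mittag-Leffler. This settles the countably generated case, and we proceed by
induction on the cardinality $\kappa$ of a generating set.

By Kaplansky's theorem, $A\ot_BX=\bigoplus Z_\alpha$, with each $Z_\alpha$ countably
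generated. Call a submodule $X'\subset X$ adapted if it is pure and $A\ot_BX'$ is
the sum of some of the $Z_\alpha$. Unions of chains of adapted submodules are
adapted. Any subset $W$ of $X$ lies in an adapted submodule with at most
$|W|+\aleph_0$ generators. To see this, enlarge $W$ in two ways. For each finite
subset of $W$, add countably many generators of a pure submodule containing it.
For each $Z_\alpha$ in which an element of $1\ot W$ has a nonzero component, add
countably many elements of $X$ whose images span a submodule containing $Z_\alpha$.
Repeat this countably often, and take the submodule generated by the union.

For uncountable $\kappa$, it follows that $X$ is the union of a continuous chain
$(X_\beta)_{\beta<\kappa}$ of adapted submodules with fewer than $\kappa$
generators, where $X_0=0$. Each $X_{\beta+1}/X_\beta$ is flat by purity, and becomes
projective over $A$. So it is projective by induction, and hence so is $X$.

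In particular $A$ is projective. Its trace ideal $\ft$ then satisfies $\ft A=A$. So
$(B/\ft)\ot_BA=0$, and $\ft=B$.
\end{proof}

Now let $H$ be a Hopf algebra with antipode $S$, and $A$ a right $H$-comodule
algebra. We take $C=H$, $\psi(h\ot a)=a_{[0]}\ot ha_{[1]}$ and $g=1\ot1$. Then $Q$
consists of the maps $q$ with $\rho(q(h))=q(h_{(2)})\ot S(h_{(1)})$. A {\sl total
integral} is a colinear map $\varphi:\ H\to A$ with $\varphi(1)=1$.

\begin{theorem}\label{th:hopf}
Let $H$ be a Hopf algebra that is projective over $k$, and $A$ a right
$H$-comodule algebra. The following conditions are equivalent:\\
1) $\LL\ot A$ is cleft;\\
2) the Strong Structure Theorem holds for $A$, and there is a total integral.\\
If the antipode is bijective, they are also equivalent to\\
3) the Strong Structure Theorem holds for $A$.
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow2)}$. Theorem~\ref{th:main} and Proposition~\ref{pr:tight} give
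the Strong Structure Theorem and a tight partition $(q_n,\lambda_n)$. We have
$q_n(1)\in B$, so $\varphi(h)=\sum_nq_n(1)\lambda_n(h)$ is a total integral.\\
$\ul{2)\Rightarrow1)}$. Doi's map $a\ot h\mapsto a_{[0]}\varphi(S(a_{[1]})h)$, see
\cite{Doi}, is a left inverse of $\rho:\ A\to A\ot H$ in ${}_B{\cal M}^H$. With
Lemma~\ref{le:projective}, this gives $A\prec A\ot H\prec B\ot H$. By
Lemma~\ref{le:summand} and Proposition~\ref{pr:tight}, there is a tight partition
$(q_n,\lambda_n)$ of type $(Q,P)$.

Let $(h_\alpha,h^*_\alpha)$ be a dual basis of $H$, and regard $(h^*_\alpha)$ as a
summable family in $T$. Put
$$\lambda_{\alpha,n}(h)=\varphi\bigl(hS(h_\alpha)_{(1)}\bigr)\,
q_n\bigl(S(h_\alpha)_{(2)}\bigr),\qquad q_{\alpha,n}=(\lambda_n\circ S)h^*_\alpha .$$
For $l\in H$ we have
$$\rho\bigl(\varphi(hl_{(1)})q_n(l_{(2)})\bigr)
=\varphi(h_{(1)}l_{(1)})q_n(l_{(4)})\ot h_{(2)}l_{(2)}S(l_{(3)}),$$
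so $\lambda_{\alpha,n}\in P$. Also $\lambda_n\circ S\in Q$, so $q_{\alpha,n}\in Q$.
For fixed $\alpha$, only finitely many $\lambda_{\alpha,n}$ are nonzero. Hence
$(\lambda_{\alpha,n}q_{\alpha,n})$ is summable, and
\begin{eqnarray*}
\sum_{\alpha,n}(\lambda_{\alpha,n}q_{\alpha,n})(h)
&=&\sum_n\varphi(h_{(1)}S(h_{(4)}))\,q_n(S(h_{(3)}))\,\lambda_n(S(h_{(2)}))\\
&=&\varphi(h_{(1)}S(h_{(2)}))=\varepsilon_H(h)1 .
\end{eqnarray*}
So the context is topologically strict, and Theorem~\ref{th:main} applies.\\
$\ul{2)\Rightarrow3)}$ is trivial.\\
$\ul{3)\Rightarrow1)}$. The map $a\ot h\mapsto a_{[0]}\ot a_{[1]}S(h)$ has the
inverse $a\ot h\mapsto a_{[0]}\ot S^{-1}(h)a_{[1]}$. Composing it with $\can$ gives a
bijection
$$A\ot_BA\to A\ot H,\qquad a\ot a'\mapsto a_{[0]}a'\ot a_{[1]} .$$
This is an isomorphism in ${}_B{\cal M}^H$, if $H$ coacts on the {\sl first} factor
of $A\ot_BA$. By Lemma~\ref{le:projective}, $A\prec B$ and $B\prec A$ as left
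$B$-modules. Applying the functors $A\ot_B\bullet$ and $\bullet\ot H$, we obtain
$$A\prec A\ot_BA\cong A\ot H\prec B\ot H,\qquad
B\ot H\prec A\ot H\cong A\ot_BA\prec A$$
in ${}_B{\cal M}^H$. So condition 4) of Theorem~\ref{th:main} holds.
\end{proof}

Cleft comodule algebras are the crossed products with invertible cocycle
\cite{DT,BM}. So if $H$ is projective with bijective antipode, then $A$ is a left
faithfully flat $H$-Galois extension of $B$ if and only if
$\LL\ot A\cong(\LL\ot B)\#_\sigma H$ with $\sigma$ invertible. We do not know whether
the total integral can be omitted from 2) when $S$ is not bijective.

\begin{example}\label{ex:notstrict}\rm
Infinite partitions are needed. Let $k$ be a field, and grade $A=\LL$ by
$\deg s_i=1$, $\deg t_i=-1$. By (\ref{eq:leavitt}) the grading is strong, so the
Strong Structure Theorem holds by Dade's theorem \cite{Da}, and $A$ is stably
cleft. The component $A_{-n}$ is a free left $B$-module on the $2^n$ words of
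length $n$ in $t_1,t_2$. Since $B=A_0$ is a directed union of matrix algebras over
$k$, this module cannot be generated by fewer than $2^n$ elements. A partition of
type $(Q,P)$ with $m$ terms would give $m$ generators for every component. So the
context is not strict.
\end{example}

\section{Principal extensions}\label{se:principal}
Let $k$ be a field. Following Brzezi\'nski and Hajac \cite{BH2}, $A$ is
{\sl principal} if it is Galois, $\psi$ is bijective, $g=1\ot x$ with $x$ grouplike,
and the multiplication $B\ot A\to A$ splits in ${}_B{\cal M}^C$. Then $A$ is a
coflat, hence injective, $C$-comodule, and it is faithfully flat over $B$
\cite[Theorem 2.5]{BH2}. In particular the Strong Structure Theorem holds. For a
finite dimensional right comodule $V$, the associated left $B$-module
$\Hom^C(V,A)$ is finitely generated and projective \cite[Theorem 3.1]{BH2}.

\begin{theorem}\label{th:principal}
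A principal extension over an algebraically closed field is stably cleft if and
only if the left $B$-module $\Hom^C(V,A)$ is a generator, for every simple right
$C$-comodule $V$.
\end{theorem}

\begin{proof}
If $A$ is stably cleft, apply $\Hom^C(V,\bullet)$ to $B\ot C\prec A$. This gives
$B\ot V^*\prec\Hom^C(V,A)$, so the latter module is a generator.

Conversely, $A\prec B\ot A\prec B\ot C$ because $A$ is principal. So there is a
tight partition $(q_n,\lambda_n)$ of type $(Q,P)$. Let $D$ be a simple subcoalgebra
of $C$. It has a basis $(c_{ij})_{1\leq i,j\leq d}$, where
$\rho(v_j)=\sum_iv_i\ot c_{ij}$ for a basis $(v_j)$ of a simple comodule $V$.
Restriction to $D$ is a surjective algebra map $T\to M_d(B)$. It sends the ideal
$PQ$ onto $M_d(\fb)$, for some ideal $\fb$ of $B$.

Let $X=\Hom^C(V,A)$, and define $\xi_{n,i}\in X$ by
$\xi_{n,i}(v_j)=\lambda_n(c_{ij})$. By (\ref{eq:act}), every $\xi\in X$ can be
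written as
$$\xi=\sum_{n,i}(\xi(v_i)\cdot q_n)\,\xi_{n,i} .$$
For $\xi=\xi_{m,l}$, the coefficients are $(\lambda_mq_n)(c_{li})\in\fb$. So
$X=\fb X$. Since $X$ is a generator, $\fb=B$. Hence some $p_D\in PQ$ restricts to the
unit of $\Hom(D,B)$.

Choose a linear projection of $C$ onto its coradical $\bigoplus D$, with components
$\pi_D$. The maps $e_D=\varepsilon_C\circ\pi_D$ form a summable family in $T$, and
$f=\sum_De_Dp_D$ restricts to the unit on the coradical. By Takeuchi's lemma
\cite[Lemma 5.2.10]{Mo}, a map whose restriction to the coradical is convolution
invertible is itself invertible. So $f^{-1}\in T$ exists, and
$1=\sum_Df^{-1}e_Dp_D$. Writing each $p_D$ as a finite sum of products, we obtain a
partition of type $(P,Q)$.
\end{proof}

The associated modules of simple comodules are nonzero if $A\neq0$, since
$\sum_nq_n\lambda_n=1$ forces some $\lambda_n$ to be nonzero on $D$. So the
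condition in Theorem~\ref{th:principal} is automatic if $B$ is simple, or
commutative without nontrivial idempotents. It can fail in general, so the stable
normal basis property cannot be deleted from Theorem~\ref{th:main}.

\begin{example}\rm
Let $A=M_2(k)\ot k[\theta]/(\theta^2-1)$, and let $C$ have a basis of four grouplike
elements $x,y,z,w$. Define a coaction by $\rho(a)=a\ot c$ for $a\in A_c$, where
$$A_x=\langle e_{11},e_{22}\rangle,\quad A_y=\langle\theta e_{11},e_{12}\rangle,\quad
A_z=\langle e_{21},\theta e_{22}\rangle,\quad
A_w=\langle\theta e_{21},\theta e_{12}\rangle .$$
Each $A_c$ is a left module over $B=A_x$, and $B$ is the algebra of coinvariants.
Let $m_{c,1},m_{c,2}$ be the listed basis of $A_c$, and let $m^*$ denote the
transpose of $m$, so that $m_{c,j}^*m_{c,j}=e_{jj}$. Summing over the eight basis
elements, we have
$$A\ot_BA=\bigoplus_mAm^*\ot m=\bigoplus_mm^*\ot mA .$$
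Hence the four elements $\tau(c)=\sum_jm_{c,j}^*\ot m_{c,j}$ form a basis of
$A\ot_BA$, both as a left and as a right $A$-module. Also $\can(\tau(c))=1\ot c$. So
$\can$ is bijective, and so is the canonical entwining
$\psi(c\ot a)=\can(\tau(c)a)$ of \cite[Theorem 2.7]{BH1}. The map
$a\mapsto\sum_ie_{ii}\ot e_{ii}a$ splits the multiplication, so $A$ is principal.
But $e_{22}A_y=0$. For $\Gamma\neq0$, the space $\Gamma\ot A_y$ therefore contains
no unit, and $\Gamma\ot A$ is not cleft.
\end{example}

\section{Optimality of the stabilization}\label{se:optimal}
We return to an arbitrary nonzero commutative ring $k$.

\begin{proposition}
For a $k$-algebra $\Gamma$, the following conditions are equivalent:\\
1) $\Gamma\ot A$ is cleft whenever $A$ satisfies the conditions of
Theorem~\ref{th:main};\\
2) $\Gamma\ot A$ is cleft for every strongly ${\mathbb Z}/2$-graded algebra $A$;\\
3) there is an algebra map $\LL\to\Gamma$.
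\end{proposition}

\begin{proof}
$\ul{1)\Rightarrow2)}$ follows from Dade's theorem and Theorem~\ref{th:hopf}.\\
$\ul{2)\Rightarrow3)}$. Grade $A=M_3(k)$ by letting $e_{13},e_{23},e_{31},e_{32}$ be
odd and the other matrix units even. This grading is strong. A cleaving map gives
an invertible odd matrix $\Theta\in M_3(\Gamma)$, and $\Theta^{-1}$ is odd as well.
Let $(s_1,s_2,0)$ be the last row of $\Theta$, and $(t_1,t_2,0)$ the last column of
$\Theta^{-1}$. The equations $\Theta^{-1}\Theta=1=\Theta\Theta^{-1}$ contain the
relations (\ref{eq:leavitt}).\\
$\ul{3)\Rightarrow1)}$. Compose a cleaving map with $\LL\ot A\to\Gamma\ot A$.
\end{proof}

For $C^*$-algebras, stabilization also removes the cocycle of a twisted crossed
product \cite{PR}. Theorem~\ref{th:hopf} cannot be strengthened in this way.

\begin{example}\rm
Let $A$ be the group algebra of the Heisenberg group, with generators $u,v,z$,
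where $z$ is central and $uv=zvu$. Grade it by ${\mathbb Z}^2$, with $\deg u=(1,0)$
and $\deg v=(0,1)$. Then $A$ is cleft over $B=k[z^{\pm1}]$. Suppose that, for some
$\Gamma\neq0$, the algebra $\Gamma\ot A$ has a multiplicative cleaving map. Then
there are units $f,h\in\Gamma[z^{\pm1}]$ such that $fu$ and $hv$ commute, that is,
$hf=zfh$. It follows that
$$z^{n^2}=h^nf^nh^{-n}f^{-n}$$
for all $n\geq1$. This is impossible, since the $z$-degree of the right hand side
grows at most linearly in $n$. So no $\Gamma\ot A$ with $\Gamma\neq0$ is a smash
product.
\end{example}

\end{document}
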